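\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Mag{\mathsf{Mag}}
\newcommand\Cob{\mathsf{Cob}}
\newcommand\dLagr{\mathsf{dLagr}}
\newcommand\pLagr{\mathsf{pLagr}}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\ov{\overline}
\DeclareMathOperator{\Hom}{Hom}

\title{The Magnus functor over an arbitrary ring with involution:\\ construction, image and fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be any ring with involution and let $G$ be a group of unitary elements of $R$; for instance, $G$ is any group and $R=\ZZ[G]$. We construct a monoidal functor from the category of $3$-dimensional cobordisms with a representation in $G$ to a category of Lagrangian relations over $R$. It refines the Magnus functor of Florens, Massuyeau and Serrano de Rodrigo, which was defined for commutative domains of characteristic not $2$. We determine the image and the fibres of both functors. A Lagrangian relation is realized by a cobordism if and only if one explicit homology class vanishes. For $R=\ZZ[G]$, two cobordisms give the same relation if and only if they differ by closed connected summands and by Borromean surgeries that lift to the $G$-cover.
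\end{abstract}

\section{Introduction}

Let $F_g$ be a compact connected oriented surface of genus $g$ with one boundary component, and let $\pi$ be its fundamental group based at $\star\in\partial F_g$. A mapping class of $F_g$ acts on $\pi$, and the Fox Jacobian of this action is a matrix over $\ZZ[\pi]$ which determines the mapping class. The Magnus representations are obtained from this matrix by a change of coefficients \cite{Bi,Sa}.

Cimasoni and Turaev \cite{CT} extended the Burau representation to tangles by replacing matrices with Lagrangian relations. Florens, Massuyeau and Serrano de Rodrigo \cite{FMS} did the same for Magnus representations. Their main theorem gives a monoidal functor, which we denote by $\Mag^0$, from the category $\Cob_G$ of $3$-dimensional cobordisms with a representation in $G\subset R^\times$ to a category $\pLagr_R$ of pointed Lagrangian relations. It sends a cobordism to the saturation of the kernel of the map that the inclusion of the boundary induces in twisted homology. The ring $R$ is required to be a commutative domain with $2\neq0$. Hence $G$ is abelian, and the Jacobian over $\ZZ[\pi]$ is not covered. The refinement of \cite{CT} by cospans, due to Cimasoni and Conway \cite{CC}, also works over commutative domains.

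We remove these hypotheses. Saturation is no longer available, and we replace it by recording the kernel for \emph{all} coefficient modules at once. We call such a family of subgroups a \emph{definable relation}. Definable relations have annihilators over any ring with involution, and this leads to a monoidal category $\dLagr_R$ of definable Lagrangian relations.

\medskip\noindent
\textbf{Theorem I.} \emph{Let $R$ be a ring with involution and let $G\subset R^\times$ be a subgroup on which the involution is the inversion. There is a strong monoidal functor $\Mag\colon\Cob_G\to\dLagr_R$ which sends a cobordism $M$ from $F_{g_-}$ to $F_{g_+}$ to the family}
$$
\Mag(M)(V)=\ker\big((-m_-)\oplus m_+\colon H_1(F_{g_-},\star;V)\oplus H_1(F_{g_+},\star;V)\to H_1(M,\star;V)\big),
$$
\emph{where $V$ ranges over right $R$-modules and $m_\pm$ are the inclusions. When $R$ is a commutative domain with $2\ne0$, the functor $\Mag^0$ is recovered by taking for $V$ the field of fractions.}
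\medskip

See Theorem \ref{th:functor}. The new functor is strictly finer than $\Mag^0$, already for $R=\ZZ$ and $G=\{1\}$. The algebra behind it comes from the model theory of modules: definable relations are positive primitive formulas, and the annihilator is Prest's elementary duality \cite{Pr,He}. On the level of chain complexes, Poincar\'e duality over any ring with involution is encoded by Ranicki's algebraic Poincar\'e pairs \cite{Ra}. The advantage of relations is their rigidity: a Lagrangian relation contained in another one is equal to it. We use this to answer two questions that \cite{FMS} does not treat, namely which relations occur and what the functor forgets.

A definable relation $L$ is presented by an $R$-module $N$. If $L$ is a morphism between two objects in the image of $\Mag$, it determines a homomorphism $\pi_1(\Sigma)\to N\rtimes G$, where $\Sigma$ is the closed surface $-F_{g_-}\cup F_{g_+}$. Let $o(L)\in H_2(N\rtimes G)$ be the image of $[\Sigma]$.

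\medskip\noindent
\textbf{Theorem II.} \emph{The relation $L$ is the value of $\Mag$ on a cobordism if and only if $o(L)=0$. In the setting of \cite{FMS}, a pointed Lagrangian relation between two objects in the image of $\Mag^0$ is a value of $\Mag^0$ if and only if $[\Sigma]$ vanishes in $H_2(G)$ and the rationalized relation is defined over the field generated by $G$.}
\medskip

See Theorem \ref{th:image} and Corollary \ref{cor:image}. For example, if $G$ is free abelian and $R=\ZZ[G]$, then $\Mag^0$ is surjective on every non-empty set of morphisms. For $R=\ZZ[\frac12][G]$ and any $G$, Theorem \ref{th:explicit} replaces the condition $o(L)=0$ by two conditions in the homology of $G$.

The fibres are described by surgery. A Borromean surgery is \emph{null} if the representation is trivial on the handlebody that is replaced. A knot on which the representation is trivial is \emph{null} if its twisted homology class is zero. It is \emph{independent} if, for every $V$, the images in $H_1(M,\star;V)$ of the homology of the knot and of the homology of the boundary intersect trivially.

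\medskip\noindent
\textbf{Theorem III.} \emph{For any group $G$ and $R=\ZZ[G]$, two cobordisms with the same source and target have the same image under $\Mag$ if and only if they are related by null Borromean surgeries and connected sums with closed manifolds. For an arbitrary $R$, the same holds with surgeries along independent knots in place of Borromean surgeries. For a division ring, and hence for $\Mag^0$, surgeries along knots that are null over the division ring suffice.}
\medskip

See Theorem \ref{th:fibres}. Null knots do not suffice for all rings (Remark \ref{rem:sharp}). Theorems II and III together give an algebraic description, for every group $G$, of the quotient of $\Cob_G$ by null Borromean surgeries and closed summands.

The closest earlier results that we know are Matveev's classification of closed $3$-manifolds up to Borromean surgery \cite{Ma}, its extension to manifolds with boundary by Contreras and Habiro \cite{CH}, and the study of null moves on knots by Garoufalidis--Rozansky \cite{GR} and Moussard \cite{Mo}. They concern untwisted homology or infinite cyclic covers. Our passage from bordism over a group to surgery follows Cochran, Gerges and Orr \cite{CGO}.

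Section 2 introduces the two categories and Section 3 deals with intersection forms. Theorems I, II and III are proved in Sections 4, 5 and 6.

\medskip\noindent
\textbf{Conventions.} Throughout, $R$ and $G$ are as in Theorem I. Manifolds are compact, connected and oriented. We write $\otimes$ for $\otimes_R$, and $f$ for $\mathrm{Id}\otimes f$. The letter $V$ denotes a right $R$-module, and $\ov V$ is the left module defined by $r\cdot v:=v\ov r$. Other modules are left modules.

Let $(X,\star)$ be a connected finite complex with a homomorphism $\varphi\colon\pi_1(X,\star)\to G$. The module $H(X):=H_1(X,\star;R)$ is finitely presented. It is generated by the classes $[\gamma]$ of based loops, subject to $[\gamma\delta]=[\gamma]+\varphi(\gamma)[\delta]$. The connecting map $\partial_*\colon H(X)\to R$ sends $[\gamma]$ to $\varphi(\gamma)-1$. Up to homotopy $(X,\star)$ has no relative $0$-cell, so that
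$$
H_1(X,\star;V)=V\otimes H(X),\qquad H^1(X,\star;N)=\Hom_R(H(X),N).
$$
Linear maps $u\colon H(X)\to N$ correspond bijectively to lifts $\gamma\mapsto(u[\gamma],\varphi(\gamma))$ of $\varphi$ to $N\rtimes G$. By van Kampen's theorem, $H(\cdot)$ therefore turns a union along a connected subcomplex containing $\star$ into a pushout.

\section{The categories of cobordisms and definable Lagrangian relations}

We define the source and the target of the functor.

\subsection{The category $\Cob_G$}

We follow \cite{CY,FMS}, using fundamental groups instead of first homology groups. An object of $\Cob_G$ is a pair $(g,\varphi)$ with $\varphi\colon\pi_1(F_g,\star)\to G$. A morphism $(g_-,\varphi_-)\to(g_+,\varphi_+)$ is a $3$-manifold $M$ whose boundary is identified with
$$
\Sigma:=-F_{g_-}\cup\big(S^1\times[-1,1]\big)\cup F_{g_+},
$$
together with a homomorphism $\varphi\colon\pi_1(M,\star)\to G$ extending $\varphi_\pm$. The arc $\star\times[-1,1]$ serves as base point. Morphisms are taken up to homeomorphisms respecting these data, and we often omit $\varphi$ from the notation.

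Composition is gluing. We draw $F_g$ as a square with $g$ handles, with $\star$ on its front side. The tensor product $\boxtimes$ is the boundary-connected sum obtained by placing surfaces or cobordisms side by side, their base points being joined along the front. In both operations the representations are combined by van Kampen's theorem.

\subsection{Definable relations}

Let $H_-,H_+$ be finitely generated free modules. A \emph{definable relation} $L\colon H_-\Rightarrow H_+$ is a family of subgroups, indexed by all $V$, of the form
$$
L(V)=\big\{(x_-,x_+)\in(V\otimes H_-)\oplus(V\otimes H_+): f_-x_-=f_+x_+\text{ in }V\otimes N\big\},
$$
where $N$ is finitely presented and $f_\pm\colon H_\pm\to N$ are linear. We call $(N,f_\pm)$ a \emph{presentation} of $L$. We write $L\subset L'$ if $L(V)\subset L'(V)$ for all $V$. The next lemma is standard, see \cite[Chapter 1]{Pr}.

\begin{lemma}\label{lem:maps}
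Let $L,L'\colon H_-\Rightarrow H_+$ have presentations $(N,f_\pm)$ and $(N',f'_\pm)$. Then $L\subset L'$ if and only if there is a linear map $r\colon N\to N'$ with $rf_\pm=f'_\pm$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. For the converse, use row vectors to write $H_-\oplus H_+=R^n$ and $N=R^p/R^qD$, and represent $(-f_-)\oplus f_+$ by a matrix $F$. Then
$$L(V)=\{x\in V^n:xF=yD\text{ for some }y\in V^q\},$$
and similarly for $L'$. Let $V$ be generated by the entries of two rows $x,y$ of symbols, subject to $xF=yD$. Since $x\in L(V)\subset L'(V)$, there are matrices $A,B,C$ such that
$$xF'-(xA+yB)D'=(xF-yD)C$$
in the free module on these symbols. Thus $DC=BD'$ and $FC=F'-AD'$, so right multiplication by $C$ induces $r$.
\end{proof}

\subsection{The category $\dLagr_R$}

Let $\lambda\colon H\times H\to R$ be sesquilinear, that is, biadditive with $\lambda(ax,by)=a\lambda(x,y)\ov b$. Its adjoint is
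$$
V\otimes H\to\Hom_R(H,\ov V),\qquad (v\otimes x)^\flat(y):=v\lambda(x,y).
$$
An object of $\dLagr_R$ is a triple $(H,\lambda,\partial_*)$, where $H$ is finitely generated and free, $\partial_*\colon H\to R$ is linear, and $\lambda$ is a sesquilinear form whose adjoint is bijective for all $V$ and which satisfies
\begin{equation}\label{eq:skew}
\lambda(x,y)+\ov{\lambda(y,x)}=\partial_*(x)\,\ov{\partial_*(y)}.
\end{equation}

The \emph{annihilator} of a definable relation $L$ between two objects is
$$
L^\perp(V):=\big\{(x_-,x_+): x_-^\flat=uf_-\text{ and }x_+^\flat=uf_+\text{ for some }u\in\Hom_R(N,\ov V)\big\}.
$$
By Lemma \ref{lem:maps}, $L^\perp$ does not depend on the presentation, and $L\subset L'$ implies $L'^\perp\subset L^\perp$. If $R$ is a field, then $L(V)=V\otimes L(R)$, and $L^\perp$ corresponds to the usual annihilator of $L(R)$ for the form $(-\lambda)\oplus\lambda$.

We call $L$ \emph{Lagrangian} if $L^\perp=L$, and \emph{pointed} if $\partial_*x_-=\partial_*x_+\in V$ for all $(x_-,x_+)\in L(V)$. By Lemma \ref{lem:maps}, $L$ is pointed exactly when there is a linear map $\partial_N\colon N\to R$ with $\partial_Nf_\pm=\partial_*$. The morphisms of $\dLagr_R$ are the pointed Lagrangian definable relations.

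\begin{lemma}[Rigidity]\label{lem:rigid}
If $L\subset L'$ and both are Lagrangian, then $L=L'$.
\end{lemma}

\begin{proof}
We have $L'=L'^\perp\subset L^\perp=L$.
\end{proof}

The following tensor product is the unsymmetrized version of the one in \cite[\S2.4]{FMS}. For two objects $H,H'$, let $H\boxtimes H'$ be $H\oplus H'$ with the sum of the two maps $\partial_*$ and with the form
\begin{equation}\label{eq:tensor}
\lambda(x+x',y+y'):=\lambda(x,y)+\lambda(x',y')+\partial_*(x')\,\ov{\partial_*(y)}.
\end{equation}

\begin{proposition}\label{prop:cat}
$\dLagr_R$ is a monoidal category, in which $(L'\circ L)(V)$ is the set-theoretic composite of the relations $L(V)$ and $L'(V)$, and $(L\boxtimes L')(V)=L(V)\oplus L'(V)$.
\end{proposition}

\begin{proof}
Let $L\colon H\Rightarrow H'$ and $L'\colon H'\Rightarrow H''$ be presented by $(N,f_\pm)$ and $(N',f'_\pm)$. Since $V\otimes(\cdot)$ is right exact, $L'\circ L$ is presented by the pushout of $f_+$ and $f'_-$. A linear map from this pushout to $\ov V$ is a pair $(u,u')$ with $uf_+=u'f'_-$, and this common value is $x^\flat$ for a unique $x\in V\otimes H'$. Hence $(L'\circ L)^\perp=L'^\perp\circ L^\perp$, so that a composite of Lagrangian relations is Lagrangian. A composite of pointed relations is clearly pointed. The graph of an isomorphism preserving $\lambda$ and $\partial_*$ is a morphism, and the diagonals are the identities.

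The form \eqref{eq:tensor} satisfies \eqref{eq:skew}. For $x\in V\otimes H$ and $x'\in V\otimes H'$, we have
\begin{equation}\label{eq:flat}
(x+x')^\flat|_{H}=x^\flat+\partial_*(\cdot)\cdot\partial_*x',\qquad (x+x')^\flat|_{H'}=x'^\flat,
\end{equation}
so its adjoint is bijective. Now let $L\colon H_-\Rightarrow H_+$ and $L'\colon H'_-\Rightarrow H'_+$ be morphisms. The relation $L\boxtimes L'$ is presented by $N\oplus N'$ and is pointed. By \eqref{eq:flat}, a pair $(x_-+x'_-,x_++x'_+)$ lies in its annihilator if and only if $(x'_-,x'_+)\in L'^\perp(V)=L'(V)$ and there is $u\colon N\to\ov V$ with
$$x_\pm^\flat=\big(u-\partial_N(\cdot)\cdot w\big)f_\pm,\qquad\text{where } w:=\partial_*x'_-=\partial_*x'_+ .$$
The second condition says that $(x_-,x_+)\in L^\perp(V)=L(V)$. Hence $L\boxtimes L'$ is Lagrangian.

Direct sums commute with composition of relations, so $\boxtimes$ is a bifunctor. The two bracketings of $H\boxtimes H'\boxtimes H''$ give the same form, with one cross term for each pair of summands. The unit is the zero module, and the constraints are the graphs of the canonical isomorphisms.
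\end{proof}

\section{Intersection forms with twisted coefficients}

Let $(g,\varphi)$ be an object of $\Cob_G$. The module $H(F_g)$ is free of rank $2g$. Let $\nu$ be the oriented boundary curve. Cut it into two arcs $I_l$ and $I_r$, which respectively end and start at $\star$ and lie to its left and to its right. These arcs are contractible, so the equivariant intersection form between $H_1(F_g,I_l;R)$ and $H_1(F_g,I_r;R)$ is a sesquilinear form
$$\lambda\colon H(F_g)\times H(F_g)\to R.$$
It is obtained by extension of scalars along $\varphi\colon\ZZ[\pi]\to R$ from Turaev's homotopy intersection pairing \cite{Tu}. By the identities of \cite{Tu} over $\ZZ[\pi]$, recalled in \cite[\S3.1]{FMS}, it satisfies \eqref{eq:skew} and $\lambda(x,[\nu^{-1}])=-\partial_*x$. Since $[\nu]=-\varphi(\nu)[\nu^{-1}]$, these two identities give
\begin{equation}\label{eq:nu}
\lambda([\nu],y)=-\ov{\partial_*y}.
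\end{equation}

The adjoint of the intersection form is inverse to the Poincar\'e--Lefschetz isomorphism
$$\cap\,[F_g]\colon H^1(F_g,I_r;\ov V)\to H_1(F_g,I_l;V),$$
where we fix the sign convention for cap products accordingly. So the adjoint is bijective, and $(H(F_g),\lambda,\partial_*)$ is an object of $\dLagr_R$.

Consider now two objects $(g_\pm,\varphi_\pm)$ such that $\varphi_\pm$ extend to $\pi_1(\Sigma)$, and put $H_\pm:=H(F_{g_\pm})$. The surface $\Sigma$ is the union of the disk $D_r:=I_r\times[-1,1]$ and of
$$S:=-F_{g_-}\cup D_l\cup F_{g_+},\qquad D_l:=I_l\times[-1,1].$$
Let $\delta$ be the composite
$$
H^1(\Sigma,D_r;\ov V)=H^1(S,\partial S;\ov V)\xrightarrow{\cap[S]}H_1(S;V)\to H_1(S,D_l;V)=(V\otimes H_-)\oplus(V\otimes H_+).
$$

\begin{lemma}\label{lem:delta}
Let $u\in H^1(\Sigma,D_r;\ov V)=\Hom_R(H(\Sigma),\ov V)$ restrict to $x_\pm^\flat$ on $H_\pm$. Then $\delta(u)=(-x_-,x_+)$. In particular, $u\cap[\Sigma]=x_+-x_-$ in $H_1(\Sigma,\star;V)$.
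\end{lemma}

\begin{proof}
Modulo $D_l\cup(I_r\times\{\pm1\})$, the class $[S]$ is $[F_{g_+}]-[F_{g_-}]$. The lemma follows from the naturality of the cap product and from $x_\pm^\flat\cap[F_{g_\pm}]=x_\pm$.
\end{proof}

\section{The Magnus functor}

\subsection{The functor $\Mag$}

\begin{theorem}\label{th:functor}
There is a strong monoidal functor $\Mag=\Mag_R\colon\Cob_G\to\dLagr_R$ such that $\Mag(g,\varphi)=(H(F_g),\lambda,\partial_*)$ and $\Mag(M)$ is presented by $(H(M),m_\pm)$.
\end{theorem}

\begin{proof}
The map $\partial_*\colon H(M)\to R$ shows that $\Mag(M)$ is pointed. Poincar\'e--Lefschetz duality for $\partial M=S\cup D_r$ gives the following diagram, commutative up to sign:
$$
\begin{CD}
H^1(M,D_r;\ov V) @>>> H^1(\Sigma,D_r;\ov V)\\
@V{\cap[M]}V{\simeq}V @VV{\delta}V\\
H_2(M,S;V) @>>> H_1(S,D_l;V) @>>> H_1(M,D_l;V).
\end{CD}
$$
The bottom row is part of the exact sequence of the triple $(M,S,D_l)$. Therefore $(-x_-,x_+)$ vanishes in $V\otimes H(M)$ if and only if it equals $\delta(u|_\Sigma)$ for some $u\in\Hom_R(H(M),\ov V)$. By Lemma \ref{lem:delta}, this says that $\Mag(M)(V)=\Mag(M)^\perp(V)$.

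Cylinders are sent to diagonals. The module $H(M'\circ M)$ is the pushout of $H(M)$ and $H(M')$ over the module of the middle surface, so $\Mag$ preserves composition.

For a boundary-connected sum of surfaces or of cobordisms, $H(\cdot)$ is the direct sum of the modules of the summands, compatibly with $m_\pm$ and $\partial_*$. It remains to identify the form on $H(F_{g+h})=H(F_g)\oplus H(F_h)$. It restricts to the given forms on the two summands. A loop in the left summand based on $I_l$ can be made disjoint from a loop in the right summand based on $I_r$. Thus $\lambda(x,y')=0$ for $x\in H(F_g)$ and $y'\in H(F_h)$. By \eqref{eq:skew}, the form is \eqref{eq:tensor}.
\end{proof}

\subsection{Special cases}

Let $R\to R'$ be a homomorphism of rings with involution. For an $R'$-module $V$, the definition gives $\Mag_{R'}(M)(V)=\Mag_R(M)(V)$. In particular, $\Mag_{\ZZ[G]}$ determines $\Mag_R$ for every $R$.

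Suppose that $R$ is a commutative domain with $2\neq0$, and let $Q$ be its field of fractions. In \cite{FMS}, $H(F_g)$ carries the non-degenerate skew-Hermitian form $\langle x,y\rangle_s=2\lambda(x,y)-\partial_*(x)\ov{\partial_*(y)}$, and $\Mag^0(M)$ consists of the elements of $H_-\oplus H_+$ whose image under $(-m_-)\oplus m_+$ is torsion. Hence
\begin{equation}\label{eq:old}
\Mag^0(M)=\Mag(M)(Q)\cap(H_-\oplus H_+).
\end{equation}
So $\Mag^0(M)$ and $\Mag_Q(M)$ determine each other. This completes the proof of Theorem I.

\begin{remark}
Take $R=\ZZ$ and $G=\{1\}$. On the boundary of the twisted $I$-bundle over the Klein bottle there is a simple closed curve $a$ whose class has order $2$ in the bundle, and $\Mag(\cdot)(\ZZ)=2\ZZ a$. For the solid torus with meridian $a$ we get $\ZZ a$. The functor $\Mag^0$ takes the value $\ZZ a$ on both.
\end{remark}

\begin{remark}
Take $G=\pi$ and $R=\ZZ[\pi]$. The mapping cylinder of a mapping class $f$ is a morphism $(g,f_*)\to(g,\mathrm{Id})$. Its image under $\Mag$ is the graph of the map induced by $f$, whose matrix is the Fox Jacobian of $f_*$ over $\ZZ[\pi]$.
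\end{remark}

\section{The image of the Magnus functor}

In this section $L\colon\Mag(g_-,\varphi_-)\Rightarrow\Mag(g_+,\varphi_+)$ is a morphism of $\dLagr_R$, with presentation $(N,f_\pm)$.

\subsection{The obstruction class}

The map $n\mapsto-\ov{\partial_Nn}$ belongs to $\Hom_R(N,\ov R)$. By \eqref{eq:nu}, it shows that $([\nu],[\nu])\in L^\perp(R)=L(R)$. So $f_-[\nu]=f_+[\nu]$, and applying $\partial_N$ gives $\varphi_-(\nu)=\varphi_+(\nu)$. Consequently the two homomorphisms $\gamma\mapsto(f_\pm[\gamma],\varphi_\pm(\gamma))$ combine into
$$\rho\colon\pi_1(\Sigma)\to\Gamma:=N\rtimes G.$$
We denote its second component by $\varphi$ and we set $o(L):=\rho_*[\Sigma]\in H_2(\Gamma;\ZZ)$. By Lemma \ref{lem:maps}, the vanishing of $o(L)$ does not depend on the presentation.

\begin{theorem}\label{th:image}
There is a morphism $M\colon(g_-,\varphi_-)\to(g_+,\varphi_+)$ with $\Mag(M)=L$ if and only if $o(L)=0$.
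\end{theorem}

\begin{proof}
If $L=\Mag(M)$, take $N=H(M)$. Then $\rho$ extends to $\pi_1(M)$, so $o(L)=0$.

Conversely, assume that $o(L)=0$. The oriented bordism group $\Omega_2(B\Gamma)$ is $H_2(\Gamma)$, so $\Sigma$ bounds a $3$-manifold $M$ to which $\rho$ extends. We may take $M$ connected, by discarding closed components. The extension consists of a homomorphism $\varphi\colon\pi_1(M)\to G$ and a linear map $s\colon H(M)\to N$ with $sm_\pm=f_\pm$. Thus $\Mag(M)\subset L$, and equality follows from Lemma \ref{lem:rigid}.
\end{proof}

\subsection{Computation of the obstruction}

The following conditions are necessary for $L$ to be a value of $\Mag$, since the map $\Sigma\to BG$ must extend over the cobordism.
\begin{itemize}
\item[(a)] $\varphi_*[\Sigma]=0$ in $H_2(G)$.
\item[(b)] For all $V$ and $(x_-,x_+)\in L(V)$, we have $\varphi_*(x_+-x_-)=0$ in $H_1(BG,\star;V)$.
\end{itemize}

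\begin{theorem}\label{th:explicit}
Assume that the multiplication $R\otimes_{\ZZ[G]}R\to R$ is bijective, as is the case for a localization of a quotient of $\ZZ[G]$. Then \textup{(a)} and \textup{(b)} imply that $2\,o(L)=0$. If moreover $2$ is invertible in $R$, they imply that $o(L)=0$.
\end{theorem}

\begin{proof}
Let $V$ be the right module with $\ov V=N$. The hypothesis gives
$$(N\otimes_\ZZ N)_G=V\otimes_{\ZZ[G]}N=V\otimes N.$$
Define $x_\pm\in V\otimes H_\pm$ by $x_\pm^\flat=f_\pm$. The identity of $N$ shows that $(x_-,x_+)\in L^\perp(V)=L(V)$.

Let $p\colon\Gamma\to G$ be the projection, let $\tau\in H^1(\Gamma;N)$ be the class of the cocycle $(n,g)\mapsto n$, and put $z:=o(L)$. By Lemma \ref{lem:delta}, $\rho^*\tau\cap[\Sigma]=x_+-x_-$. We claim that
\begin{equation}\label{eq:three}
p_*z=0,\qquad p_*(\tau\cap z)=0,\qquad\langle\tau\cup\tau,z\rangle=0\in(N\otimes_\ZZ N)_G .
\end{equation}
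The first equality is (a). The second follows from (b), because $H_1(G;V)$ injects into $H_1(BG,\star;V)$. The third expression is, up to sign, the value of $\rho^*\tau$ on $x_+-x_-$. This value is $f_+x_+-f_-x_-\in V\otimes N$, which is zero.

Consider the Lyndon--Hochschild--Serre spectral sequence of $N\to\Gamma\to G$. As $p_*z=0$, the class of $z$ modulo the image of $H_2(N)$ is represented by some $e\in E^2_{1,1}=H_1(G;H_1(N))$. Cap product with $\tau$ maps this spectral sequence to the one with coefficients in $V$, lowering the fibre degree by one. Since $\tau$ restricts to the identity on $N$, the induced map from $E^2_{1,1}$ to $E^2_{1,0}=H_1(G;V)$ is the identity up to sign. Thus $e=\pm p_*(\tau\cap z)=0$.

It follows that $z$ is the image of some $w\in H_2(N)_G=(\Lambda_\ZZ^2N)_G$. The value of $\tau\cup\tau$ on $a\wedge b$ is $\pm(a\otimes b-b\otimes a)$, which projects to $\pm2\,a\wedge b$. So the third equality in \eqref{eq:three} gives $2w=0$. If $2$ is invertible in $R$, then $(\Lambda_\ZZ^2N)_G$ is a $\ZZ[\frac12]$-module and $w=0$.
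\end{proof}

\begin{remark}
The invertibility of $2$ cannot be omitted. Let $G=\{1,t\}$, $R=\ZZ[G]$, $g_-=0$ and $g_+=1$, with $\varphi_+$ trivial. Then $\partial_*=0$ and $H_+$ has a symplectic basis $(a,b)$. Put $N=R$, $f_+(a)=1$ and $f_+(b)=t$. Both $L(V)$ and $L^\perp(V)$ consist of the elements $v\otimes a+w\otimes b$ with $v+wt=0$, and (a) and (b) hold trivially.

Let $\Gamma$ act on $\mathbb R^2$ so that $1,t\in N$ are the reflections in the two axes and $t\in G$ exchanges the axes. The induced plane bundle on the torus $\Sigma$ is a sum of two line bundles whose classes $w_1$ form a basis of $H^1(\Sigma;\ZZ/2)$. Its class $w_2$ is non-zero, so $o(L)\neq0$.
\end{remark}

\subsection{The commutative case}

Let $R$ be a commutative domain with $2\neq0$ and field of fractions $Q$, and let $k\subset Q$ be the subfield generated by $G$. The space $Q\otimes H_\pm$ has the $k$-form $H_1(F_{g_\pm},\star;k)$. By definition, a morphism $\Mag^0(g_-,\varphi_-)\to\Mag^0(g_+,\varphi_+)$ in $\pLagr_R$ is a submodule $P\subset H_-\oplus H_+$ which is its own annihilator for $(-\langle\cdot,\cdot\rangle_s)\oplus\langle\cdot,\cdot\rangle_s$ and such that $P_Q:=Q\otimes P$ contains $([\nu],[\nu])$.

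\begin{corollary}\label{cor:image}
Such a $P$ is the value of $\Mag^0$ on a morphism $(g_-,\varphi_-)\to(g_+,\varphi_+)$ if and only if \textup{(a)} holds and $P_Q$ is defined over $k$.
\end{corollary}

\begin{proof}
The conditions are necessary, because $\Mag_k(M)(Q)=Q\otimes_k\Mag_k(M)(k)$.

Conversely, assume (a) and write $P_Q=Q\otimes_kP_k$. As $G$ is abelian, $\partial_*[\nu]=0$, and \eqref{eq:nu} gives $\langle[\nu],y\rangle_s=-2\,\ov{\partial_*y}$. Hence $\partial_*y_-=\partial_*y_+$ for all $(y_-,y_+)\in P_Q$. On $P_Q$, the form $(-\lambda)\oplus\lambda$ is therefore half the skew-Hermitian form, so it vanishes. Since $P_Q$ has half the ambient dimension, $L(V):=V\otimes_kP_k$ is a morphism of $\dLagr_k$.

Because $L$ is pointed, the class in (b) lies in $H_1(G;V)$. This group is zero. Indeed, this is clear if $G$ is trivial. Otherwise take $g\ne1$ in $G$: the element $g-1$ acts invertibly on $V$, and it acts by zero on $H_1(G;V)$ since $g$ is central.

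The field $k$ is a localization of a quotient of $\ZZ[G]$. So Theorems \ref{th:explicit} and \ref{th:image} give $M$ with $\Mag_k(M)=L$. By \eqref{eq:old}, $\Mag^0(M)=P_Q\cap(H_-\oplus H_+)$. This is $P$, because an annihilator is saturated.
\end{proof}

\section{The fibres of the Magnus functor}

\subsection{The moves}

Let $(M,\varphi)$ be a morphism of $\Cob_G$. \emph{Adding a closed summand} means replacing it by $(M\sharp X,\psi)$, where $X$ is a closed $3$-manifold and $\psi$ is any extension of $\varphi$ to $\pi_1(M)*\pi_1(X)$.

If the components of a framed link $J\subset M$ lie in $\ker\varphi$, then $\varphi$ extends uniquely over the trace of the surgery along $J$. The surgered manifold $M_J$ is thus a morphism of $\Cob_G$. When $J$ is a knot, its class $[J]\in H(M)$ is defined up to multiplication by $\pm G$. We call $J$ \emph{null} if $[J]=0$. We call it \emph{independent} if, for every $V$, the subgroup $\{v\otimes[J]:v\in V\}$ of $V\otimes H(M)$ meets the image of $V\otimes(H_-\oplus H_+)$ trivially. Null knots are independent.

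A \emph{homology handlebody} is a $3$-manifold $A$ with the integral homology of a handlebody. Its \emph{Lagrangian} is $\mathcal L_A:=\ker(H_1(\partial A)\to H_1(A))$. An \emph{LP-surgery} replaces such an $A\subset\operatorname{int}M$ by a homology handlebody $A'$ with the same boundary and the same Lagrangian. Matveev's \emph{Borromean surgery} \cite{Ma} is a particular LP-surgery on a handlebody of genus $3$. An LP-surgery is \emph{null} if $\varphi$ is trivial on $\pi_1(A)$. In that case the new manifold carries the representation which agrees with $\varphi$ outside $A'$ and is trivial on $\pi_1(A')$.

We use the following result of Auclair and Lescop \cite[Lemma 4.11]{AL}, also due to Habegger: \emph{two homology handlebodies with the same boundary and the same Lagrangian are related by finitely many Borromean surgeries in the interior.} It implies that a null LP-surgery is a finite sequence of null Borromean surgeries.

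\begin{theorem}\label{th:fibres}
On the set of morphisms $(g_-,\varphi_-)\to(g_+,\varphi_+)$, the equivalence relation $\Mag(M)=\Mag(M')$ is generated by the addition of closed summands together with
\begin{itemize}
\item[\textup{(i)}] surgeries along independent framed knots, for any $R$;
\item[\textup{(ii)}] surgeries along null framed knots, if $R$ is a division ring;
\item[\textup{(iii)}] null Borromean surgeries, if $R=\ZZ[G]$.
\end{itemize}
\end{theorem}

By \eqref{eq:old}, part (ii) describes the fibres of $\Mag^0$: the knots to be used are those whose class is $R$-torsion. The proof relies on three lemmas.

\subsection{Three lemmas}

\begin{lemma}\label{lem:invariance}
For any $R$, all the moves in Theorem \ref{th:fibres} preserve $\Mag$.
\end{lemma}

\begin{proof}
For a closed summand, this follows from $H(M\sharp X)=H(M)\oplus H(X)$.

Let $W$ be the trace of the surgery along a knot $J$ in $\ker\varphi$, and let $L_W$ be the relation presented by $H(W)=H(M)/R[J]$. It contains both $\Mag(M)$ and $\Mag(M_J)$, and by definition
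\begin{equation}\label{eq:indep}
J\text{ is independent}\iff L_W=\Mag(M).
\end{equation}
If $J$ is independent, then $\Mag(M_J)\subset\Mag(M)$, and we apply Lemma \ref{lem:rigid}.

For a null LP-surgery, put $C:=M\setminus\operatorname{int}A$. We have $H_1(A,\partial A;R)=0$ and $H_2(A,\partial A;R)=R\otimes_\ZZ\mathcal L_A$. The exact sequence of $(M,C,\star)$ identifies $H(M)$ with the cokernel of $R\otimes_\ZZ\mathcal L_A\to H(C)$, which the surgery does not change.
\end{proof}

\begin{lemma}\label{lem:bordism}
Let $M,M'$ be $3$-manifolds with boundary $\Sigma$, let $\Gamma$ be a group, and let $\rho\colon\pi_1(M)\to\Gamma$ and $\rho'\colon\pi_1(M')\to\Gamma$ agree on $\pi_1(\Sigma)$. There are an integer $n\ge0$, a closed manifold $X$ and a framed link in $M\sharp\,n(S^1\times S^2)$ whose surgery gives $M'\sharp X$, such that $\rho$ and $\rho'$ have a common extension to the fundamental group of the trace. If $\rho$ is surjective, one can take $n=0$.
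\end{lemma}

\begin{proof}
Put $Y:=(-M)\cup_\Sigma M'$, and let $Y^\circ$ be the complement of an open ball in the interior of $M'$. The homomorphisms $\rho,\rho'$ extend to the fundamental group of $W:=Y^\circ\times[0,1]$. Since $\partial W=Y\sharp(-Y)$, we can view $W$ as a cobordism relative to $\Sigma$ from $M\times\{0\}$ to $M'\sharp(-Y)$.

The manifold $Y^\circ$ is obtained from $M$ by attaching $1$-handles and then $2$-handles. The same is therefore true of $W$ and $M\times[0,1]$. The level above the $1$-handles is $M\sharp\,n(S^1\times S^2)$, which proves the first statement.

If $\rho$ is surjective, the core of each $1$-handle can be closed by an arc in $M$ to a loop with trivial image in $\Gamma$. Push these loops into the interior of $W$ and perform surgery on them. The homomorphism to $\Gamma$ descends to the new cobordism, and each $1$-handle is traded for a $2$-handle attached along a $0$-framed unknot.
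\end{proof}

Write $\approx$ for the equivalence relation generated by closed summands and null Borromean surgeries. The next proof moves a link into a closed summand. Its local step is a version for tangles of the theorem of Matveev \cite{Ma} and Murakami--Nakanishi \cite{MN} on links with equal linking numbers.

\begin{lemma}\label{lem:link}
Let $(M,\varphi)$ be a morphism of $\Cob_G$ and put $K:=\ker\varphi$. If all the components of a framed link $J\subset M$ lie in $[K,K]$, then $M_J\approx M$.
\end{lemma}

\begin{proof}
\emph{A local move.} Orient $J$. Let $B\subset\operatorname{int}M$ be a handlebody on which $\varphi$ is trivial and which meets $J$ in a tangle $T$ consisting of properly embedded arcs $T_i$. Let $T'$ be another such tangle, equal to $T$ near $\partial B$ and with $\partial T'_i=\partial T_i$. Let $J'$ be the link obtained by replacing $T$ with $T'$. Embed $B$ in $S^3$, and close $T,T'$ to links $\widehat T,\widehat T'$ by the same framed arcs outside $B$. Assume that
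\begin{equation}\label{eq:local}
[T_i-T'_i]=0\in H_1(B)\ \text{ for all }i,\qquad \operatorname{lk}(\widehat T_i,\widehat T_j)=\operatorname{lk}(\widehat T'_i,\widehat T'_j)\ \text{ for }i\neq j.
\end{equation}
Frame $T'$ so that the self-linking numbers agree as well. We claim that $M_J\approx M_{J'}$.

Let $E,E'\subset B$ be the exteriors of $T,T'$. They are homology handlebodies, and the framings identify their boundaries. The group $H_1(E)$ is an extension of $H_1(B)$ by the free abelian group on the meridians. So a class in $H_1(E)$ is zero exactly when its image in $H_1(B)$ and its linking numbers with the $\widehat T_j$ are zero. The same holds for $E'$.

Now $H_1(\partial E)$ is generated by curves in $\partial B$ and by the framed parallels of the $T_i$ closed by arcs in $\partial B$. By \eqref{eq:local}, each generator has the same image in $H_1(B)$ for $E$ and for $E'$. It also has the same linking numbers. Indeed, it is a cycle outside $\operatorname{int}B$, or the sum of such a cycle and the parallel of some $\widehat T_i$; and a cycle outside $\operatorname{int}B$ does not link $T_j-T'_j$, which bounds in $\operatorname{int}B$. Hence $\mathcal L_E=\mathcal L_{E'}$. Replacing $E$ by $E'$ is then a null LP-surgery from $M_J$ to $M_{J'}$, which proves the claim.

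\emph{Making $J$ null-homotopic.} Choose a point on a component of $J$. Based at this point, the component is a product $c$ of commutators of loops in $K$. Represent these loops by an embedded bouquet that meets $J$ only at its vertex, and let $B$ be a regular neighbourhood of the bouquet. Then $B\cap J$ is a single arc. Replace it by an arc that differs from it by $c^{-1}$, read in $\pi_1(B)$. Condition \eqref{eq:local} holds and the component becomes null-homotopic in $M$. So we may assume that all components of $J$ are null-homotopic.

\emph{Moving $J$ into a closed summand.} Add to $M$, away from $J$, a connected sum $X$ of copies of $S^1\times S^2$ whose fundamental group is mapped onto $\varphi(\pi_1(M))$. Let $X^\circ\subset M\sharp X$ be the punctured summand, and let $U\subset X^\circ$ be a trivial link with as many components as $J$. A generic homotopy from $U$ to $J$ consists of isotopies and crossing changes. So, up to isotopy, $J$ is obtained from $U$ by inserting clasps along disjoint arcs $\gamma_1,\dots,\gamma_q$ that meet $U$ only at their ends.

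By the choice of $X$, there are arcs $\gamma'_i\subset X^\circ$ with the same ends such that $\varphi$ is trivial on $\gamma_i\cup\gamma'_i$. By general position, we may assume that these are disjoint embedded circles, each meeting $U$ in two points. Let $B_i$ be disjoint tubular neighbourhoods of the circles, with the $i$-th clasp inside $B_i$. In $B_i$, replace the clasp along $\gamma_i$ by a clasp along $\gamma'_i$ which changes the linking number by the same amount $\pm1$. Clasps do not change the homotopy classes of the two arcs, so \eqref{eq:local} holds. The resulting link $J'$ lies in $X^\circ$, and
$$
M_J\approx M_J\sharp X=(M\sharp X)_J\approx(M\sharp X)_{J'}=M\sharp X_{J'}\approx M.
$$
\end{proof}

\subsection{Proof of Theorem \ref{th:fibres}}

In view of Lemma \ref{lem:invariance}, we assume that $\Mag(M)=\Mag(M')$ and connect $M$ to $M'$ by the stated moves and their inverses. Lemma \ref{lem:maps} gives a linear map $r\colon H(M')\to H(M)$ with $rm'_\pm=m_\pm$.

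\begin{proof}[Proof of \textup{(i)}]
The identity of $H(M)$ and the map $r$ define homomorphisms from $\pi_1(M)$ and $\pi_1(M')$ to $H(M)\rtimes G$, which agree on $\pi_1(\Sigma)$. Lemma \ref{lem:bordism} gives a sequence
$$M\sharp\,n(S^1\times S^2)=P_0,\ P_1,\ \dots,\ P_q=M'\sharp X,$$
where $P_{i+1}$ is obtained from $P_i$ by surgery along a knot $J_i$, with trace $W_i$. All these manifolds carry compatible homomorphisms to $H(M)\rtimes G$. Thus the $P_i$ are morphisms of $\Cob_G$, and there are linear maps $H(P_i)\to H(W_i)\to H(M)$ compatible with the boundary. Hence
$$\Mag(P_i)\subset L_{W_i}\subset\Mag(M).$$
By Lemma \ref{lem:rigid} these are equalities, and by \eqref{eq:indep} each $J_i$ is independent.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $J\subset P$ be independent but not null. Then $[J]$ is not in the image of $H_-\oplus H_+$. So there is a linear form $u\colon H(P)\to R$ which vanishes on this image and satisfies $u[J]=1$. It lifts to $H^1(P,\partial P;R)$, and the Poincar\'e dual of a lift is a class in $H_2(P;R)$ whose intersection with $J$ is a unit.

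Let $E$ be the exterior of $J$. The map $H_2(P;R)\to H_2(P,E;R)\simeq R$ is then surjective, so the meridian of $J$ vanishes in $H_1(E;R)$. The core of the surgery torus in $P_J$ is isotopic to this meridian, and is therefore null. Surgery along it gives back $P$. So (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Let $G_0\subset G$ be generated by the images of $\pi_1(M)$ and $\pi_1(M')$. As a $\ZZ[G_0]$-bimodule, $\ZZ[G_0]$ is a direct summand of $\ZZ[G]$. So the modules $H(\cdot)$ over $\ZZ[G_0]$ are natural retracts of those over $\ZZ[G]$, and $r$ induces a map over $\ZZ[G_0]$ with the same property. We may therefore assume that $G=G_0$.

The map $r$ need not commute with $\partial_*$. We correct this with a closed summand. Put $Y:=(-M)\cup_\Sigma M'$, and let $i\colon H(M)\to H(Y)$ and $i'\colon H(M')\to H(Y)$ be induced by the inclusions. Put $M_1:=M\sharp Y$. Its representation $\varphi_1$ is surjective, and $H(M_1)=H(M)\oplus H(Y)$. Define
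$$s:=(r,\ i'-ir)\colon H(M')\to H(M_1).$$
Since $i'm'_\pm=im_\pm$, we have $sm'_\pm=(m_\pm,0)$. Moreover,
\begin{equation}\label{eq:commute}
\partial_*s=\partial_*r+\partial_*-\partial_*r=\partial_*.
\end{equation}

Put $K:=\ker\varphi_1$. Since $\varphi_1$ is surjective, $H_1(M_1;\ZZ[G])=K/[K,K]$, and the pair $(M_1,\star)$ gives the exact sequence
$$0\to K/[K,K]\to H(M_1)\xrightarrow{\partial_*}\ZZ[G].$$
Hence the homomorphism $\rho(\gamma):=([\gamma],\varphi_1(\gamma))$ has kernel $[K,K]$, and its image is
$$\Gamma:=\big\{(x,g)\in H(M_1)\rtimes G:\partial_*x=g-1\big\}.$$
Indeed, if $(x,g)\in\Gamma$ and $\varphi_1(\gamma)=g$, then $x-[\gamma]=[\kappa]$ for some $\kappa\in K$, and $(x,g)=\rho(\kappa\gamma)$.

Let $\varphi'$ be the representation of $M'$. By \eqref{eq:commute}, $\rho'(\gamma):=(s[\gamma],\varphi'(\gamma))$ defines a homomorphism $\pi_1(M')\to\Gamma$, and it agrees with $\rho$ on $\pi_1(\Sigma)$. Lemma \ref{lem:bordism}, with $n=0$, gives a framed link $J\subset M_1$ such that $(M_1)_J=M'\sharp X$ in $\Cob_G$. Since $\rho$ extends over the trace, the components of $J$ lie in $\ker\rho=[K,K]$. By Lemma \ref{lem:link},
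$$M\approx M_1\approx(M_1)_J=M'\sharp X\approx M'.$$
\end{proof}

\begin{remark}
Take $G=H_1(F_g)$, with $\varphi$ the abelianization. By (iii), an element of the Torelli group is in the kernel of the Magnus representation if and only if its mapping cylinder is related to $F_g\times[-1,1]$ by null Borromean surgeries and closed summands.
\end{remark}

\begin{remark}\label{rem:sharp}
Part (ii) does not hold for all rings. Let $G=\langle t\rangle$ be infinite cyclic, $R_0=\QQ[t^{\pm1}]$, $g_-=0$ and $g_+=1$, with $\varphi_+$ trivial, and let $(a,b)$ be a symplectic basis of $H_+$. Put $N=R_0/(t-1)\oplus R_0$, $f_+(a)=(1,0)$ and $f_+(b)=(0,t-1)$. Then
$$L(V)=L^\perp(V)=\big\{v\otimes a+w\otimes b: v\in V(t-1),\ w(t-1)=0\big\}.$$
Let $L'$ be obtained by exchanging $a$ and $b$. By Theorems \ref{th:explicit} and \ref{th:image}, $L$ and $L'$ are realized by cobordisms $M$ and $M'$.

Now let $R$ be the ring of rational $2\times2$ matrices, with the adjugate as involution and with $t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. On every $R$-module the kernel and the image of $t-1$ coincide, so $\Mag_R(M)=\Mag_R(M')$. The trivial $G$-module $\QQ$ embeds in the $R$-module $\QQ^2$. A knot that is null over $R$ is therefore killed by all untwisted rational cohomology classes. By Lemma \ref{lem:invariance}, surgeries along such knots and closed summands preserve the kernel with untwisted rational coefficients. But this kernel is $\QQ b$ for $M$ and $\QQ a$ for $M'$.
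\end{remark}

\end{document}
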